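\documentclass[a4paper,twocolumn,10pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Rres}{R_{\mathrm{res}}}
\newcommand{\barRres}{\overline{R}_{\mathrm{res}}}
\newcommand{\SIC}{\mathrm{SIC}}

\begin{document}

\title{A Leaf-Counting Proof of the\\ Sign-Compute-Resolve Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sign-compute-resolve is a tree-splitting protocol in which the receiver can identify up to $K$ colliding users. Goseling, Stefanovi\'c and Popovski bounded its expected duration from both sides by linear functions of the number of active users, and concluded that its throughput approaches $1$ for large $K$. We give a short proof of their theorem, with the same constants, that uses neither a recursion nor an induction. The duration is determined by the numbers of empty and occupied leaves of the splitting tree, and the two numbers are controlled by comparing entries of Pascal's triangle. The argument shows exactly when the upper bound is attained. It also gives the bounds for the protocol with successive interference cancellation, without any further estimate.
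\end{abstract}

\section{Introduction} \label{sec:intro}

A random access protocol has to serve a set of users that is not known in advance. Tree splitting \cite{Cap,TM} does so by dividing colliding users at random until every group is small enough to be handled. In the sign-compute-resolve protocol of Goseling, Stefanovi\'c and Popovski \cite{GSP}, a group is small enough when it has at most $K$ users, and it is then served at the cost of one slot per user. Their main theorem \cite[Theorem~4]{GSP} says that the expected number of slots $S(L)$ for $L>K$ users satisfies
\begin{equation} \label{eq:main}
\alpha^* L-1\leq S(L)\leq \beta^* L-1,
\end{equation}
where
\begin{equation} \label{eq:constants}
\alpha^*=1+\frac1K,\qquad
\beta^*=1+\frac{2}{(K+1)(1-2^{-K})}.
\end{equation}
The guarantees on throughput and net rate in \cite{GSP} are derived from this result.

A small example shows the idea of our proof. Take $K=2$ and five users. Suppose that they split into groups of sizes $2$ and $3$, that the three users split into $0$ and $3$, and that on a second attempt they split into $1$ and $2$. Five slots serve the users, one is idle and three are collisions. The number of collisions can be read off from the final groups, since three splits are needed to produce four groups. Hence it is enough to count the final groups, which are the leaves of the splitting tree.

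We show that, on average, (i) an occupied leaf holds at least $(K+1)/2$ users, and (ii) there are at least $2^{K+1}-2$ occupied leaves per empty leaf. The first fact accounts for the factor $2/(K+1)$ in $\beta^*$ and the second for the factor $1/(1-2^{-K})$. The lower bound in \eqref{eq:main} needs only that a leaf holds at most $K$ users.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} specifies the protocol. Section~\ref{sec:prelim} defines the splitting tree, and Section~\ref{sec:analysis} contains the proof. Interference cancellation is treated in Section~\ref{sec:sic}, and Section~\ref{sec:discussion} closes with some remarks.

\section{Related Work} \label{sec:related}

The protocol was introduced in \cite{GSP14} and developed in \cite{GSP}. The proof of \eqref{eq:main} in \cite{GSP} extends the method that Massey \cite{Massey} used for $K=1$, and we know of no proof by another method. It has three stages. First, a recursion for $S(L)$ is derived. Second, an induction, with correction terms for the values $L\leq K$, reduces \eqref{eq:main} to bounds on the ratio
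\begin{equation} \label{eq:gamma}
\gamma(L)=1+\frac{1+\sum_{i=0}^K\binom Li}{\sum_{i=0}^K i\binom Li}.
\end{equation}
Third, $\gamma$ is shown to be decreasing, by clearing denominators and pairing the terms of a double sum of products of binomial coefficients, and it is evaluated at $K+1$. Successive interference cancellation (SIC), which Yu and Giannakis \cite{YG} introduced into tree splitting, is handled in \cite{GSP} with a second recursion and a second ratio.

Stefanovi\'c, Deshpande, G\"ursu and Kellerer \cite{SDGK} study the related model in which any group of at most $K$ users costs a single slot. They obtain exact and asymptotic expressions through generating functions and Mellin transforms, and also give bounds. Mohamed and Robert \cite{MR} derive asymptotics for general splitting algorithms by probabilistic methods.

In the analysis of algorithms the splitting tree is known as a bucket trie, and it is standard to classify its leaves by occupancy. In particular, Janson \cite[Section~6]{Janson} counts the leaves of each occupancy by summing over their parents, in order to obtain asymptotics. Our identity \eqref{eq:rows} is the same count for a fixed number of users instead of a Poisson number. The contribution of the present paper is the pair of inequalities in Lemma~\ref{lem:leaves} and the resulting proof. The bounds on duration and throughput are those of \cite{GSP}. No result from the cited works is used in the proofs.

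\section{Model and Problem Statement} \label{sec:model}

Fix an integer $K\geq1$. A batch of $L$ active users contends for a slotted channel with instantaneous, error-free feedback. As in \cite{GSP}, the physical layer is taken to be reliable: from each slot the receiver learns the number of transmitters and the finite-field sum of their packets, and it also learns their identities if there are at most $K$ of them.

Initially all $L$ users form one group. A group of $m$ users starts with an \emph{opening slot} in which all of its members transmit, and continues as follows.
\begin{itemize}
\item If $m=0$, the slot is idle and the group is finished.
\item If $1\leq m\leq K$, the receiver polls $m-1$ members and finds the last packet by subtraction. The group takes $m$ slots in total.
\item If $m>K$, the slot is a collision. Each member joins one of two subgroups by an independent fair coin flip, and the subgroups are processed in turn by the same rules.
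\end{itemize}

Our goal is to bound $S(L)$, the expected total number of slots. For $L\geq1$ the throughput is $\Rres(L)=L/S(L)$, and its worst-case value is $\Rres^*=\inf_{L\geq1}\Rres(L)$. If each of $M>K$ users is active independently with probability $p\in(0,1)$, the average throughput is $\barRres=\mathbb{E}[\Rres(L)\mid L>0]$. In that setting we write $q_0=(1-p)^M$ for $\Pr(L=0)$, and we express the binomial tail $\Pr(L>K)$ as the regularized incomplete beta function $I_p(K+1,M-K)$.

\section{Preliminaries} \label{sec:prelim}

Let $L>K$, and let each user draw an infinite sequence of coin flips in advance. For a finite binary word $u$, let $\LL_u$ be the set of users whose sequence starts with $u$. These sets shrink as $u$ is extended, so $\LL_u$ occurs as a colliding group precisely when $|\LL_u|>K$.

The words with $|\LL_u|>K$ are the \emph{internal nodes} of the splitting tree. Each has two children, $u0$ and $u1$, and a child with at most $K$ users is a \emph{leaf}. With probability one the $L$ sequences are distinct, and then the tree is finite.

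For $0\leq i\leq K$, let $n_i$ be the expected number of leaves with exactly $i$ users. Thus $n_0$ is the expected number of empty leaves, and
\begin{equation*}
n=n_1+\dots+n_K
\end{equation*}
is the expected number of occupied leaves.

\section{Analysis} \label{sec:analysis}

\subsection{Expected number of slots}

We first express $L$ and $S(L)$ in terms of the leaves.

\begin{lemma} \label{lem:count}
For $L>K$,
\begin{equation} \label{eq:count}
L=\sum_{i=1}^K i\,n_i
\qquad\text{and}\qquad
S(L)=L-1+n+2n_0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Every user lies in exactly one leaf, which gives the first identity. The occupied leaves take $L$ slots together, and each empty leaf and each internal node takes one slot. Since every internal node has two children, there is one internal node fewer than there are leaves. Hence $S(L)=L+n_0+(n+n_0-1)$.
\end{IEEEproof}

The next lemma states facts (i) and (ii) of the introduction precisely.

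\begin{lemma} \label{lem:leaves}
For $L>K$,
\begin{equation} \label{eq:leaves}
(2^{K+1}-2)\,n_0\;\leq\; n\;\leq\;\frac{2L}{K+1}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Every leaf has a parent, because $L>K$. Given $|\LL_u|=m>K$, each of the two children of $u$ has $i$ users with probability $2^{-m}\binom mi$. Summing over $u$ and $m$, we get
\begin{equation} \label{eq:rows}
n_i=\sum_{m=K+1}^{L} w_m\binom mi,\qquad 0\leq i\leq K,
\end{equation}
where $w_m=2^{1-m}\sum_u\Pr(|\LL_u|=m)\geq0$ does not depend on $i$. The weights are finite, as $w_m\leq n_1\leq L$.

In \eqref{eq:rows} we have $\binom mi\geq\binom{K+1}{i}$ and $\sum_m w_m=n_0$. Therefore $n_i\geq\binom{K+1}{i}n_0$, and summing over $1\leq i\leq K$ gives the first inequality.

For the second, pair the sizes $1\leq i<j\leq K$ that satisfy $i+j=K+1$. For $m>K$ we have $i<j\leq m-i$, so $\binom mj\geq\binom mi$, the rows of Pascal's triangle being symmetric and unimodal. Thus $n_j\geq n_i$ by \eqref{eq:rows}. Now \eqref{eq:count} gives
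\begin{align*}
2L-(K+1)n&=\sum_{i=1}^K(2i-K-1)\,n_i\\
&=\sum_{\text{pairs }(i,j)}(j-i)(n_j-n_i)\;\geq\;0,
\end{align*}
where for odd $K$ the unpaired size $(K+1)/2$ has coefficient zero.
\end{IEEEproof}

This gives the theorem of Goseling, Stefanovi\'c and Popovski.

\begin{theorem} \label{th:main}
Let $K\geq1$ and let $\alpha^*$, $\beta^*$ be as in \eqref{eq:constants}. Then $S(L)=L$ for $1\leq L\leq K$, while every $L>K$ satisfies
\begin{equation*}
\alpha^*L-1\leq S(L)\leq\beta^*L-1.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
The case $1\leq L\leq K$ is part of the definition of the protocol. For $L>K$ we have $L\leq Kn$ by Lemma~\ref{lem:count}. Together with the two inequalities of Lemma~\ref{lem:leaves}, this yields
\begin{equation*}
\frac LK\;\leq\; n+2n_0\;\leq\;\frac{n}{1-2^{-K}}
\;\leq\;\frac{2L}{(K+1)(1-2^{-K})}.
\end{equation*}
Add $L-1$ throughout and apply Lemma~\ref{lem:count}.
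\end{IEEEproof}

\subsection{Tightness of the upper bound} \label{ssec:tight}

The case of equality can be read off from \eqref{eq:rows}. If $L=K+1$, only $m=K+1$ occurs, so $n_i=\binom{K+1}{i}n_0$ and both inequalities in \eqref{eq:leaves} are equalities. If $L>K+1$, the root gives $w_L>0$, so $n_1>(K+1)n_0$ and the first inequality in \eqref{eq:leaves} is strict. Hence, among $L>K$, the equality $S(L)=\beta^*L-1$ holds exactly for $L=K+1$.

\subsection{Throughput}

For completeness we recover \cite[Theorem~5 and Corollary~1]{GSP}, by the same averaging as is used there.

\begin{corollary} \label{cor:throughput}
We have $\Rres^*\geq1/\beta^*$ and
\begin{equation*}
\barRres\geq1-\frac{\beta^*-1}{\beta^*(1-q_0)}\,I_p(K+1,M-K).
\end{equation*}
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{th:main}, the loss $1-\Rres(L)$ is zero for $1\leq L\leq K$ and at most $1-1/\beta^*$ for $L>K$. Conditioned on $L>0$, the latter case has probability $I_p(K+1,M-K)/(1-q_0)$.
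\end{IEEEproof}

Since $\beta^*\to1$ as $K\to\infty$, the throughput tends to $1$ uniformly in $L$. If a packet carries $D$ message bits and a slot has $N$ channel uses, multiplying by $D/N$ gives the corresponding bounds on the net rate.

\section{Successive Interference Cancellation} \label{sec:sic}

In the SIC variant of \cite{GSP}, the receiver keeps the packet sum of every colliding group. Subtracting the sum of the first subgroup leaves the sum of the second, so the opening slot of the second subgroup is skipped. This also applies when one of the subgroups is empty. The splitting tree is unchanged. Let $S_{\SIC}(L)$ be the expected number of slots of this variant, and put
\begin{equation*}
\beta^*_{\SIC}=1+\frac{1}{(K+1)(2^K-1)}.
\end{equation*}
The bounds of \cite[Lemmas~5 and~6]{GSP} follow from the inequalities that we already have.

\begin{theorem} \label{th:sic}
For $L>K$,
\begin{equation*}
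L\leq S_{\SIC}(L)\leq\beta^*_{\SIC}L,
\end{equation*}
with equality on the right exactly for $L=K+1$.
\end{theorem}
\begin{IEEEproof}
One slot is saved for each internal node, so the count in the proof of Lemma~\ref{lem:count} becomes $S_{\SIC}(L)=L+n_0$. By \eqref{eq:leaves},
\begin{equation*}
0\leq n_0\leq\frac{L}{(K+1)(2^K-1)}.
\end{equation*}
The case of equality was determined in Section~\ref{ssec:tight}.
\end{IEEEproof}

As $S_{\SIC}(L)=L$ for $1\leq L\leq K$, the proof of Corollary~\ref{cor:throughput} applies with $\beta^*_{\SIC}$ in place of $\beta^*$, which gives \cite[Theorem~8]{GSP}. Moreover, the worst-case throughput with SIC is exactly $1/\beta^*_{\SIC}$.

\section{Discussion} \label{sec:discussion}

An inductive proof of \eqref{eq:main} has to work around the fact that the upper bound fails for small groups; at $L=0$ it would read $1\leq-1$. This is the origin of the correction terms and of the ratio \eqref{eq:gamma}. In the proof above the small groups are the objects being counted, and $L$ stays fixed throughout. The recursion, the induction and the monotonicity of $\gamma$ are therefore not needed.

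The count also explains the difference between the two variants. Without SIC, every leaf contributes to the overhead $S(L)-L$, and $S(L)-L+1$ is of order $L/K$. With SIC only the empty leaves contribute, and by Lemma~\ref{lem:leaves} their expected number per user decreases exponentially in $K$.

\end{document}
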